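\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{TheoremCriterion}}
\newtheorem*{introB}{Theorem \ref{TheoremPolynomial}}
\newtheorem*{introC}{Theorem \ref{TheoremExterior}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{definitions}[thm]{Definitions}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\YY}{\mathcal{Y}}
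\newcommand{\h}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smoothness and universality of lexicographic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramkumar and Sammartano gave examples of standard graded Hilbert schemes whose lexicographic point is singular.
We determine all Hilbert functions for which this happens over $\kk[x,y,z]$, by a numerical criterion valid in every characteristic.
We also prove that each singularity defined over $\Z$ occurs in every neighborhood of some lexicographic point, both for the polynomial ring in any fixed number $n\geq4$ of variables and for exterior algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring $S$ or an exterior algebra $E$.
The homogeneous ideals of $R$ whose quotient has Hilbert function $\h$ form the standard graded Hilbert scheme $\HH^\h(R)$ \cite{HS}.
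If it is not empty, it contains exactly one lexicographic ideal.
On the Grothendieck Hilbert scheme this point is smooth, by a theorem of Reeves and Stillman \cite{ReevesStillman}.
Their theorem is an ingredient in the classification of smooth Hilbert schemes \cite{SS}, and it was recently extended to Quot schemes \cite{SSS}.

In two variables every $\HH^\h(S)$ is smooth \cite{MS}.
Ramkumar and Sammartano \cite{RS} discovered that in general the lexicographic point can lie on two components.
Their examples are $\h=(1,3,4,4,3,3,\ldots)$ and $\h=(1,4,4,\ldots)$ for $S$, and $\h=(1,5,7,2)$ for $E$.
Further reducible schemes $\HH^\h(S)$ appear in \cite{Mandziuk}, and singular lexicographic points over quotient rings appear in \cite{BCOS}.
These examples leave two questions open: for which $\h$ is the lexicographic point singular, and how bad can the Hilbert scheme be around it?

In Section \ref{SectionThree} we answer the first question for $S=\kk[x,y,z]$.
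If $\h(d)<\dim S_d$, there is a unique expression
$$
\h(d)=\sum_{i=0}^{a_d-1}(d+1-i)+b_d,\qquad 0\le b_d\le d-a_d,
$$
and we put $\mu_d=(a_d,b_d)$. For all other $d\in\Z$ we put $\mu_d=\infty$.
We call the degree $d$ {\bf persistent} if one of the following holds:
\begin{enumerate}
\item[(P1)] $\mu_d=\mu_{d-1}$ or $\mu_d=\mu_{d+1}$;
\item[(P2)] $\mu_d=(d,0)$;
\item[(P3)] for some $a$ we have $\mu_{d-1}=(a+1,0)$ and $\mu_d=(a,d-a)$, and some $t>d$ has $a_t=a$ and $\mu_t=\mu_{t+1}$.
\end{enumerate}
Condition (P1) says that $\h$ attains Macaulay's growth bound just before or just after degree $d$.

\begin{introA}
The lexicographic point of $\HH^\h(\kk[x,y,z])$ is smooth if and only if every two consecutive persistent degrees $c<e$ with $\mu_e\neq\infty$ satisfy one of the following:
\begin{enumerate}
\item[(I)] $\mu_t=(a_e+1,0)$ for some persistent degree $t<e$;
\item[(II)] $e\le c+2$, and at least one of these four conditions holds:
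$$
\mu_c=\infty;\qquad a_c=a_e;\qquad b_e=0;\qquad b_c=0\text{ and }b_e\le a_c-a_e+1.
$$
\end{enumerate}
\end{introA}

For instance, for $\h=(1,3,4,4,3,3,\ldots)$ the degrees $1$ and $4$ are consecutive persistent degrees, and both conditions fail.

We turn to the second question.
Erman \cite{Erman} deduced from Vakil's Murphy's law \cite{Vakil} that every singularity defined over $\Z$ occurs somewhere on some $\HH^\h(S)$.
Five variables suffice for this \cite[Section 5]{Jelisiejew}.
These results do not locate the singularities relative to the lexicographic point.
We say that a singularity type occurs {\bf near} a point if it occurs in every Zariski neighborhood of that point.
Section \ref{SectionPolynomial} shows that lexicographic points are not protected from any pathology.

\begin{introB}
Let $S=\kk[x_1,\ldots,x_n]$.
If $n\ge3$, every singularity type occurring on some $\HH^\h(S)$ occurs near the lexicographic point of some $\HH^{\h'}(S)$.
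If $n\ge4$, the types occurring near lexicographic points are exactly those defined over $\Z$.
\end{introB}

In particular, a lexicographic point can lie on a generically non-reduced component; over $\mathbf C$ this happens already in three variables (Corollary \ref{CorollaryNonreduced}).
Section \ref{SectionExterior} treats the exterior algebra.

\begin{introC}
Every singularity type defined over $\Z$ occurs near the lexicographic point of some $\HH^\h(\W\kk^n)$, for all sufficiently large $n$.
\end{introC}

\section{Preliminaries}

The field $\kk$ is algebraically closed of arbitrary characteristic, and $R$ is $S$ or $E$.
Modules are finitely generated graded left modules.
For a $\kk$-algebra $A$, an $A$-point of $\HH^\h(R)$ is an ideal $I\subseteq R_A=R\otimes A$ such that each $(R_A/I)_d$ is locally free of rank $\h(d)$.

Let $L$ be the lexicographic ideal, and call the monomials outside $L$ {\bf standard}.
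The {\bf lexicographic chart} $\UU(L)\subseteq\HH^\h(R)$ is the open subscheme where the standard monomials are a basis of $R_A/I$.
Its $\kk$-points are the ideals with lexicographic initial ideal $L$, so each has $L$ in the closure of its torus orbit.
Hence every singularity of $\UU(L)$ occurs near $L$, and every component meeting $\UU(L)$ contains $L$.
In particular, $L$ is a smooth point if and only if $\UU(L)$ is smooth.

Two germs have the same {\bf singularity type} if their completed local rings become isomorphic after adjoining formal variables.
A type is {\bf defined over $\Z$} if it is the type of a closed point of $Y_\kk$, for some $Y$ of finite type over $\Z$.
All types on $\HH^\h(R)$ are of this kind.

Given finitely many linear subspaces of a vector space, their {\bf incidence germ} parametrizes the deformations that preserve all inclusions among them.
We use Mn\"ev--Sturmfels universality in the form proved by Lee and Vakil.

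\begin{thm}[\cite{LV}]\label{TheoremMnev}
Every singularity type defined over $\Z$ is the type of the incidence germ of a configuration of distinct points and distinct lines in $\PP^2$, in which the points span $\PP^2$ and each line contains at least three of them.
\end{thm}

In \cite{LV} four of the points are fixed at the standard frame; letting them move adds a factor $\mathrm{PGL}_3$.

Let $\Def_M$ be the functor of graded deformations of a module $M$ over local Artinian $\kk$-algebras.
The {\bf type of $M$} is the type of its hull \cite{Schlessinger}.
It is also the type of any germ with a formally smooth map to $\Def_M$.
For example, the type of $R/I$ is that of the Hilbert scheme at $I$.

\begin{lemma}\label{LemmaExtension}
Let $0\to B\to M\to C\to0$ be exact, where $B=\bigoplus B_i$ and $C=\bigoplus C_j$ are sums of cyclic modules.
Assume that $\Ext^1(B,C)_0=0$, and that $\Ext^1(B_i,B_j)_0=\Ext^1(C_i,C_j)_0=0$ for $i\neq j$.
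Consider the functor of deformations of the defining ideals of all $B_i$ and $C_j$, together with a lift of the extension class.
Its map to $\Def_M$ is formally smooth.
\end{lemma}

\begin{proof}
Take a point of this functor over $A$, and a lift $M'$ of the resulting module along a small extension of $A$.
The obstruction to lifting the deformation of $B$ to a submodule $B'\subseteq M'$ with flat quotient lies in $\Ext^1(B,C)_0=0$.
For the same reason the summands lift to $B'$ and to $M'/B'$.
The lifts give direct sum decompositions, by Nakayama's lemma and flatness.
Lifting the generators of the summands gives the required point.
\end{proof}

\section{The lexicographic point in three variables}\label{SectionThree}

Our goal here is Theorem \ref{TheoremCriterion}.
Let $S=\kk[x,y,z]$ with $x>y>z$.
We set $z=1$ when convenient, so that $S_t$ is the space of polynomials in $x,y$ of degree at most $t$.
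Order pairs of integers lexicographically.
Then $L_t$ is spanned by the $x^iy^j\in S_t$ with $(i,j)\ge\mu_t$, and the minimal generators among these are the ones with $(i,j)<\mu_{t-1}$.

We first show that, in each persistent degree, the ideals of $\UU(L)$ come from a flat family of subschemes of $\PP^2$.
We then build $\UU(L)$ from one persistent degree to the next, and find an obstructed tangent vector at the first step where (I) and (II) both fail.

For $\mu=(a,b)$, let $\VV(\mu)$ be the affine space of triples $(F,p,q)$ such that $F(x,y)$ has degree $a$ and coefficient $1$ at $x^a$, the polynomial $q(y)$ is monic of degree $b$, and $\deg p(y)<b$.
We identify a triple with the ideal
$$
K=F\cdot(x-p,\,q)\subseteq A[x,y],
$$
and write $K_t$ for its part of degree at most $t$.
For $t\geq a+b-1$, the monomials $x^iy^j$ with $(i,j)<\mu$ are a basis of $(S_A)_t/K_t$.

\begin{lemma}\label{LemmaPersistent}
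Let $d$ be persistent with $\mu_d\ne\infty$.
For each $A$-point $I$ of $\UU(L)$ there is a unique $A$-point $K^d$ of $\VV(\mu_d)$ with $I_d=K^d_d$.
\end{lemma}

\begin{proof}
Uniqueness holds because $K^d_d$ generates $K^d$, and case (P2) is clear.

For (P1), suppose that $\mu_t=\mu_{t+1}=(a,b)$.
The Hilbert polynomial of $x^a(x,y^b)$ has Gotzmann number $a+b\le t$.
Hence the corresponding Hilbert scheme of $\PP^2$ is the scheme of pairs $(I_t,I_{t+1})$ of the prescribed ranks with $S_1I_t\subseteq I_{t+1}$; see \cite{Gotzmann} and \cite[Section 4]{HS}.
By \cite{Fogarty}, multiplication of ideals identifies this scheme with $\PP(S_a)\times\Hilb^b(\PP^2)$.
The chart condition says that the equation of the curve is monic in $x$, and that the finite scheme lies in $\{z\ne0\}$ and has basis $1,y,\ldots,y^{b-1}$.
This open subscheme is $\VV(a,b)$.

For (P3), the previous case in degree $t$ shows that $I_{d-1}$ and $I_d$ consist of multiples of some $F$ of degree $a$.
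Dividing by $F$, we may assume that $a=0$.
The standard monomials in both degrees $d-1$ and $d$ are then $1,y,\ldots,y^{d-1}$.
Let $\pi$ be the projection onto their span along $I_d$; on $(S_A)_{d-1}$ it is the projection along $I_{d-1}$.
Put $p=\pi(x)$ and $q=y^d-\pi(y^d)$.
For $\deg f\le d-1$ we have
$$
\pi(yf)=\pi(y\,\pi(f))\equiv y\,\pi(f)\pmod q,\qquad \pi(xf)=\pi(x\,\pi(f)).
$$
The first identity gives $\pi(xy^j)\equiv py^j$ for $j\le d-1$.
The second then gives $\pi(xf)\equiv p\,\pi(f)$.
Thus $\pi(f)\equiv f(p,y)\pmod q$ for all $f$ of degree at most $d$, that is, $I_d=(x-p,q)_d$.
\end{proof}

For a persistent degree $e$, let $\UU^e$ be the chart of the lexicographic ideal $(L_{\le e})$.
Replacing $I_t$ by $K^e_t$ for $t>e$ defines a morphism $\UU(L)\to\UU^e$.
The ideals $L$ and $(L_{\le e})$ have the same persistent degrees up to $e$.
Only (P3) needs checking, and for this one notes that $e$ satisfies (P1) if $a_{e-1}=a_e$.
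Moreover, dividing by the factor $F$ of $K^e$ gives
\begin{equation}\label{EqDivide}
\UU^e\cong\{F\}\times\UU\big((L_{\le e}):x^{a_e}\big),
\end{equation}
where $\{F\}$ is the affine space of possible factors.
This division shifts the persistent degrees by $a_e$ and preserves (I) and (II).

\begin{definitions}
Let $c<e$ be consecutive persistent degrees with $\mu_e\ne\infty$.
We call $e$ {\bf linear} if (I) holds, and {\bf admissible} if (I) or (II) holds.

If $e$ is not linear, put $\VV^e=\VV(\mu_e)$, and let $\kappa_e:\UU^e\to\VV^e$ send $I$ to $K^e$.

If $e$ is linear and $t$ is as in (I), then $K^t\subseteq K^e$ forces $K^t=(Fl)$ and $K^e=F\cdot(l,q)$ with $l=x+\alpha y+\beta$.
In this case $\VV^e$ is the affine space of triples $(F,l,q)$, and $\kappa_e:\UU^e\to\VV^e$ sends $I$ to its triple.
\end{definitions}

In both cases a point $v\in\VV^e$ defines an ideal $K(v)\in\VV(\mu_e)$.
If $\mu_c=\infty$, we let $\UU^c$ and $\VV^c$ be a point, with $K(v)=0$. Put
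$$
\YY=\{(v,J)\in\VV^c\times\VV(\mu_e)\,:\,K(v)\subseteq J\}.
$$

\begin{lemma}\label{LemmaShortStep}
If $e\le c+2$ and $\kappa_c$ is smooth and surjective, then so is the natural map $\UU^e\to\YY$.
\end{lemma}

\begin{proof}
If $e=c+1$, then $\UU^e=\UU^c\times_{\VV^c}\YY$.
If $e=c+2$, we must also choose $I_{c+1}$ between $K^c_{c+1}$ and $J_{c+1}$.
These are subbundles, since $c+1\geq a_e+b_e-1$.
The chart condition asks that $I_{c+1}/K^c_{c+1}$ be complementary to a fixed subbundle of $J_{c+1}/K^c_{c+1}$, namely the elements of $J_{c+1}$ that involve only standard monomials.
Such complements form an affine bundle.
\end{proof}

\begin{prop}\label{PropSmooth}
If all persistent degrees $t\le e$ with $\mu_t\neq\infty$ are admissible, then $\kappa_e$ is smooth and surjective.
\end{prop}

\begin{proof}
We use induction on $e$.
Suppose first that $e$ is linear, with $t$ as in (I).
In degrees at least $t$ we have $(Fl)\subseteq I\subseteq(F)$.
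So in these degrees $I$ is given by an ideal of $S_A/(l)=A[y,z]$, which is an arbitrary point of a lexicographic chart in two variables.
Dividing by $q$ identifies that chart with $\{q\}\times\UU'$, where $\UU'$ is another such chart. Thus
$$
\UU^e\cong\big(\UU^t\times_{\VV(\mu_t)}\{(F,l)\}\big)\times\{q\}\times\UU'.
$$
The map $\UU^t\to\VV(\mu_t)$ is $\kappa_t$ followed by a coordinate projection, and $\UU'$ is smooth by \cite{MS}.
The assertion follows.

Now suppose that $e$ is not linear, so that (II) holds.
By Lemma \ref{LemmaShortStep} it suffices to show that $\YY\to\VV(\mu_e)$ is an affine bundle.
This is clear if $\mu_c=\infty$.
Otherwise write $K(v)=(F',p',q')$ and $J=(F,p,q)$.
As $q'$ is a nonzerodivisor modulo $F$, the inclusion $K(v)\subseteq J$ is equivalent to
\begin{equation}\label{EqFlag}
F'=FG,\qquad G\cdot(x-p',q')\subseteq(x-p,q),
\end{equation}
where $G$ has degree $a_c-a_e$ and is monic in $x$.

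If $a_c=a_e$, then $c$ is not linear, and \eqref{EqFlag} says that $F'=F$, $q\mid q'$ and $q\mid p'-p$.
The two quotients are free parameters.
If $b_e=0$, the second condition in \eqref{EqFlag} is empty.
If $a_c>a_e$, $b_c=0$ and $b_e\le a_c-a_e+1$, it reads $q\mid G(p,y)$.
This determines the coefficients of $1,y,\ldots,y^{b_e-1}$ in $G$ and leaves the others free.
\end{proof}

We now prepare for the converse.
A tangent vector is {\bf obstructed} if it does not extend to $\kk[\eps]/(\eps^3)$.
A tangent vector to $\UU^e$, at any $\kk$-point, is {\bf anchored} if its triple $K^e=(F,p,q)$ has $F=x^{a_e}$ and $q\in\kk[y]$.

\begin{lemma}\label{LemmaAnchored}
If $\UU^e$ has an obstructed anchored vector, then $L$ is a singular point.
\end{lemma}

\begin{proof}
It suffices to lift the vector to $\UU(L)$.
Factor $q$ over $\kk$, and let $q_j$ be the product of the first $j$ linear factors.
For $t>e$, put $I_t=\big(x^{a_e}(x-p,q_{b_t})\big)_t$ if $a_t=a_e$, and $I_t=L_t$ if $a_t<a_e$.
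\end{proof}

Until the statement of Theorem \ref{TheoremCriterion}, let $e$ be the first persistent degree that is not admissible, and let $c$ be the preceding persistent degree.
We look for an obstructed anchored vector.
By \eqref{EqDivide} we may assume that
$$
L=(L_{\le e}),\qquad \mu_e=(0,b).
$$
We write $J=K^e$. Note that $\kappa_c$ is smooth and surjective by Proposition \ref{PropSmooth}, and that $\mu_c\neq(1,0)$ because $e$ is not linear.

\begin{prop}\label{PropShort}
If $e\le c+2$, there is an obstructed anchored vector.
\end{prop}

\begin{proof}
By Lemma \ref{LemmaShortStep} it suffices to find an obstructed vector to $\YY$ with $q=y^b$.
Since (II) fails, we have $\mu_c\ne\infty$, $g:=a_c\ge1$ and $b\ge1$.

Suppose that $b_c\ge1$. Choose $\lambda\in\kk\setminus\{0,-1\}$, and take
$$
K(v)=x(x+1)^{g-1}\cdot(x+\lambda\eps,\,y^{b_c}),\qquad J=(x-\eps y^{b-1},\,y^b).
$$
Then $K(v)\subseteq J$ modulo $\eps^2$.
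In any extension modulo $\eps^3$, substituting $x=p$ in the first generator of $K(v)$ gives $\eps^2y^{b-1}(\lambda+y^{b-1})$.
This is not divisible by $q$.

Suppose that $b_c=0$. Then $g\ge2$ and $b\ge g+2$. Take
$$
K(v)=(x^g+\eps xy^{g-1}),\qquad J=(x-\eps y^2,\,y^b).
$$
An extension adds to the generator of $K(v)$ a term $\eps^2f$ with $\deg f\le g$.
Substituting $x=p$ gives $\eps^2(y^{g+1}+f(0,y))$, with an additional term $\eps^2y^4$ if $g=2$.
The term $y^{g+1}$ survives, so the result is not divisible by $q$.
\end{proof}

For longer gaps we use obstructions that come from syzygies and generators in the same degree, in the spirit of \cite{Kleppe}.
Represent a tangent vector at $I$ by linear maps $\tau_t:I_t\to S_t$ inducing a homomorphism $\tau:I\to S/I$.
Suppose that it extends to second order, so that the extended ideal contains elements $\tilde f=f+\eps\tau(f)+\eps^2\tau'(f)$ for $f\in I$.
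Let $\sum l_if_i=0$ with $l_i\in S_1$ and $f_i\in I_t$, and put $g=\sum l_i\tau(f_i)\in I_{t+1}$.
Flatness, applied to $\sum l_i\tilde f_i-\eps\tilde g$, gives
\begin{equation}\label{EqSyzygy}
\tau\Big(\sum l_i\tau(f_i)\Big)\equiv\sum l_i\tau'(f_i)\pmod{I_{t+1}}.
\end{equation}
Now let $s\in S_{t-1}$ satisfy $S_1s\subseteq I_t$, and write $(x_1,x_2,x_3)=(x,y,z)$.
Apply \eqref{EqSyzygy} to the three Koszul relations among the $x_is$, multiply each by the missing variable, and add.
The terms with $\tau'$ cancel, and we get
\begin{equation}\label{EqKoszul}
\sum_{(i,j,k)\text{ cyclic}}x_k\,\tau\big(x_j\tau(x_is)-x_i\tau(x_js)\big)\in S_1I_{t+1}.
\end{equation}

Say that $I$ has a {\bf pivot} in degree $t$ at a point $P$ of the plane $z=1$ if there are $s\in S_{t-1}$ with $S_1s\subseteq I_t$, and a functional $\eta$ on $I_t/S_1I_{t-1}$, such that $\eta(ls)=l(P)$ for all $l\in S_1$.

\begin{lemma}\label{LemmaPivots}
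If a $\kk$-point $I$ of $\UU^e$ has pivots in degrees $t,t+1,t+2\le e$ at non-collinear points, there is an obstructed anchored vector at $I$.
\end{lemma}

\begin{proof}
Let $(P_i,s_i,\eta_i)$ be the pivot in degree $t+i$.
Put $\tau_t(f)=\eta_0(f)s_1$ and $\tau_{t+1}(f)=\eta_1(f)s_2$, and let $\tau$ vanish in the other degrees.
This is an anchored vector.
The functional $\eta_2$ sends the sum \eqref{EqKoszul} for $s_0$ to $\det(P_0,P_1,P_2)\neq0$.
\end{proof}

Pivots are supplied by distractions, which go back to \cite{Hartshorne}.
Given scalars $\alpha_i$ and $\beta_{ij}$, put
$$
D_{ij}=\prod_{r<i}(x-\alpha_r)\prod_{r<j}(y-\beta_{ir}),\qquad
I_t=\langle D_{ij}\,:\,i+j\le t,\ (i,j)\ge\mu_t\rangle.
$$
We have $(y-\beta_{ij})D_{ij}=D_{i,j+1}$ and $(x-\alpha_i)D_{ij}\in\langle D_{i+1,r}:r\le j\rangle$.
So $I$ is an ideal, and it lies in $\UU(L)$.
A minimal generator $x^iy^jz^r$ of $L$ with $r\ge1$ gives a pivot at $(\alpha_i,\beta_{ij})$ in its degree: take $s=D_{ij}$, and let $\eta$ be the coefficient of $D_{ij}$.
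Choosing general scalars, we conclude:
\begin{itemize}
\item[$(\ast)$] Lemma \ref{LemmaPivots} applies if $L$ has minimal generators in three consecutive degrees that are all divisible by $z$ and do not all have the same exponent of $x$.
\end{itemize}

\begin{prop}\label{PropLong}
If $e\ge c+3$, there is an obstructed anchored vector.
\end{prop}

\begin{proof}
Put $d=e-2$.
Neither $d$ nor $d+1$ is persistent, so $\mu_{d-1}>\mu_d>\mu_{d+1}>(0,b)$ and $\dim L_d\ge2$.
This forces $d\ge2$. Also $b\le d+2$.
In each case below, we assume that the earlier cases do not apply.

\smallskip
Case 1: $a_d=0$.
Suppose first that $\mu_c<(1,0)$.
Then $c$ is not linear, so $\kappa_c$ maps onto $\VV(\mu_c)$.
Choose $I_{\le c}$ such that $K^c$ is the ideal of general points $P_0,\ldots,P_{b_c-1}$.
For $t>c$, let $I_t$ consist of the elements of $S_t$ vanishing at the first $b_t$ points.
For $t=d,d+1,d+2$ there is a pivot at $P_{b_t}$, with $s=\prod_{r<b_t}(y-y(P_r))$ and $\eta$ a multiple of evaluation at $P_{b_t}$.
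Lemma \ref{LemmaPivots} applies.

Otherwise $\mu_c>(1,0)$.
Let $t$ be the least degree with $\mu_t\le(1,0)$.
Then $c<t\le d$, and $t\ge2$ for the same reason that $d\geq 2$.
So $xz^{t-1}$ is a minimal generator divisible by $z$.
We have $\mu_{t+1}\ne(0,t+1)$, as otherwise $t+1$ would satisfy (P3).
Hence the last monomials of $L_{t+1}$ and $L_{t+2}$ are minimal generators divisible by $z$ and not by $x$, and $(\ast)$ applies.

\smallskip
Case 2: $b=d+2$, and either $a_d=1$ or $\mu_{d+1}=(1,0)$.
We work at $I=L$.
Here $\mu_d>\mu_{d+1}\ge(1,0)$, so $xz^{t-1}\in L$ only for $t\ge d+1$.
Let $\theta$ send each such monomial to $y^{d+1}z^{t-d-1}$, and all other monomials of $L$ to $0$.
It is a tangent vector, because $xy^{d+1},y^{d+2}\in L$.

There is also a tangent vector $\varphi$ that does not move $J$ and sends some monomial $u\in L_d\cap(x^2)$ to $xz^{d-1}$.
If $a_d=1$, take the distraction with $\alpha_1=-\eps$ and all other scalars zero, and $u=x^2z^{d-2}$.
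If $a_d\ge2$, then $S_1xz^{d-1}\subseteq L$.
So we may send the last monomial $u$ of $L_d$ to $xz^{d-1}$, and all other monomials to $0$.

The vector $\theta+\varphi$ is anchored, with $p=-\eps y^{d+1}$ and $q=y^{d+2}$.
In a second order extension, $J$ would contain $u+\eps x+\eps^2f$ with $\deg f\le d$.
Substituting $x=p$ and reducing modulo $q$ gives $\eps^2(f(0,y)-y^{d+1})\ne0$, a contradiction.

\smallskip
The next two cases use the following recipe. Let $r\in\kk[y]$, and suppose that linear maps $\tau_d,\tau_{d+1}$ satisfy
\begin{equation}\label{EqRecipe}
\begin{gathered}
\tau_d(S_1I_{d-1})=0,\qquad \tau_{d+1}(lf)\equiv l\,\tau_d(f)\bmod I_{d+1}\quad(l\in S_1,\ f\in I_d),\\
\tau_{d+1}(f)\equiv r\,\partial f/\partial x\bmod J\quad(f\in I_{d+1}).
\end{gathered}
\end{equation}
They extend to an anchored vector, by zero in lower degrees and by $r\,\partial/\partial x$ modulo $J$ in higher degrees.
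Indeed, $r\,\partial/\partial x:J\to\kk[x,y]/J$ is a module homomorphism that kills $q$.

\smallskip
Case 3: $\mu_d=(a,m)$ with $a+m=d$. Here $a,m\ge1$.
We work at a distraction, in which all scalars not mentioned are zero.
\begin{itemize}
\item If $b\le d+1$, take $\beta_{0j}=-1$ for $j<b$, and put $w=(y+1)^b$.
\item If $b=d+2$, then $a\ge2$ and $\mu_{d+1}>(1,0)$. Take $\alpha_0=-1$, and put $w=x+1$.
\end{itemize}
In both situations $I_{d+1}$ vanishes at the origin, while $w\in J_{d+1}$ does not.
Put $u=D_{a,m}$, $u'=D_{a+1,m-1}$ and $v=D_{a,m-1}$.
Then $xu=yu'$, the quotient $s=v/x$ is a polynomial, and $v\in I_{d+1}\setminus S_1I_d$.

Let $\tau_d$ send $u$ to $s$ and the other $D_{ij}$ to $0$.
Define $\tau_{d+1}$ on $S_1I_d$ by $yu\mapsto ys$, $zu\mapsto zs$, and $D_{ij}\mapsto0$ for $i>a$.
If $a\ge2$, then $s\in J$ and we take $r=0$.
If $a=1$, then $q=(y+1)^b$ and we take $r$ with $ry\equiv1\bmod q$.
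Then \eqref{EqRecipe} holds on $S_1I_d$.
Since $S_{d+1}$ maps onto $\kk[x,y]/J$, we can extend $\tau_{d+1}$ to $I_{d+1}$ so that \eqref{EqRecipe} still holds.
Adding a multiple of $w$ to $\tau_{d+1}(v)$, we arrange that it does not vanish at the origin.
But \eqref{EqSyzygy} for the relation $xu-yu'=0$ would give $\tau_{d+1}(v)\in(x,y)+I_{d+1}$.
So $\tau$ is obstructed.

\smallskip
Case 4: $\mu_d=(a,0)$ and $\mu_{d+1}=(a-1,d+2-a)$.
We have $d>a$ because $d$ fails (P2), and $a\ge2$ because $d+1$ fails (P3).
Take the distraction with $\beta_{0j}=-1$ for all $j$ and the other scalars zero.
Then $I_t=L_t$ for $t\le d+1$, and $J=(x,(y+1)^b)$.
Put $u=x^az^{d-a}$ and $s=x^{a-1}y^{d+1-a}$. Define
$$
\tau_d(u)=s,\qquad\tau_{d+1}(zu)=zs,\qquad\tau_{d+1}(ys)=x^{a-2}z^{d+3-a},
$$
and send the other monomials of $L_d$ and $L_{d+1}$ to $0$.
Then \eqref{EqRecipe} holds, with $r=0$ if $a\ge3$, and with $ry^d\equiv1\bmod q$ if $a=2$.
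The sum \eqref{EqKoszul} for $u/z$ equals $-x^{a-1}z^{d+3-a}$, which is not in $S_1L_{d+1}$.
So $\tau$ is obstructed.

\smallskip
Case 5: all remaining possibilities.
The last monomial of $L_d$ is a minimal generator, and it is divisible by $xz$ since Cases 1 and 3 do not apply.
Some minimal generator of degree $d+1$ is divisible by $z$, since Case 4 does not apply.
In degree $d+2$, take the generator $y^bz^{d+2-b}$ if $b\le d+1$.
If $b=d+2$, then $a_d\ge2$ and $\mu_{d+1}>(1,0)$, and we take the generator $xz^{d+1}$.
Now $(\ast)$ applies.
\end{proof}

Combining the two directions gives the criterion.

\begin{thm}\label{TheoremCriterion}
The lexicographic point of $\HH^\h(\kk[x,y,z])$ is smooth if and only if every two consecutive persistent degrees $c<e$ with $\mu_e\ne\infty$ satisfy \textup{(I)} or \textup{(II)}.
\end{thm}

\begin{proof}
For large $e$ we have $\UU(L)=\UU^e$, so the condition is sufficient by Proposition \ref{PropSmooth}.
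It is necessary by Lemma \ref{LemmaAnchored} and Propositions \ref{PropShort} and \ref{PropLong}.
\end{proof}

\begin{example}
Fix $r\ge1$. Let $\mu_t=\infty$ for $t\le r$, let $\mu_t$ then take each of the values $(r,1),(r-1,1),\ldots,(1,1)$ twice, and let $\mu_t=(0,1)$ afterwards.
By Lemma \ref{LemmaPersistent} and \eqref{EqFlag}, the chart $\UU(L)$ parametrizes points $P_0,\ldots,P_r$ of the affine plane and linear forms $l_1,\ldots,l_r$ monic in $x$, subject to $l_i(P_{i-1})\cdot(P_i-P_{i-1})=0$. Therefore
$$
\UU(L)\cong\mathbf A^{r+2}\times\big(\mathrm{Spec}\,\kk[u,v,w]/(uv,uw)\big)^r.
$$
So $L$ lies on exactly $2^r$ components and is not Cohen--Macaulay.
The non-Cohen--Macaulay example of \cite{RS} uses four variables.
\end{example}

\section{Singularities near lexicographic points of the polynomial ring}\label{SectionPolynomial}

To prove Theorem \ref{TheoremPolynomial}, we place a given module inside a Macaulay inverse system in a general way.
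When the module is an ideal of finite colength, this amounts to truncating a link by a general Artinian Gorenstein ideal.
The first step works for both $R=S$ and $R=E$.

\begin{prop}\label{PropTransfer}
Let $P_2\to P_1\to P_0\to N\to0$ be exact, where the $P_i$ are free $R$-modules generated in degrees between $0$ and $s$.
Let $D\ge s$, and for $0\le j\le s$ let $T_j\subseteq R_{D-j}$ be spanned by the $\dim N_j$ smallest monomials.
Suppose that there is $f\in N_D^*$ such that all the pairings
\begin{equation}\label{EqPairing}
T_j\times N_j\to\kk,\qquad(t,v)\mapsto f(tv)\qquad(0\le j\le s)
\end{equation}
are perfect. Then the type of $N$ occurs on a lexicographic chart of $R$.
\end{prop}

\begin{proof}
Define an ideal $I$ by $I_{D-j}=\{g:f(gN_j)=0\}$ for $0\le j\le s$, with $I_t=0$ for $t<D-s$ and $I_t=R_t$ for $t>D$.
By hypothesis $R_{D-j}=I_{D-j}\oplus T_j$.
So the initial ideal of $I$ is lexicographic, and $I$ lies in a lexicographic chart.
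We show that the Hilbert scheme has the type of $N$ at $I$.

Put $\overline N=N/N_{>s}$. We claim that truncation identifies $\Def_N$ with $\Def_{\overline N}$.
Given a deformation $\overline N_A$, lift the maps from $P_0$, $P_1$ and $P_2$ in turn.
This is possible because, in degrees at most $s$, the successive kernels are flat and reduce to the original kernels.
The cokernel $N_A$ of $P_{1,A}\to P_{0,A}$ truncates to $\overline N_A$, and it is flat because the generating syzygies lift.
Isomorphisms between truncations extend uniquely, since the presentations lie in degrees at most $s$.
This proves the claim.

Let $Q=\bigoplus_j(R_{D-j})^*$, graded by $j$, with $(g\phi)(t)=\phi(tg)$, and put $\overline Q=Q/Q_{>s}$.
The functional $f$ defines an embedding $\overline N\to\overline Q$ whose image is orthogonal to $I$.
Taking orthogonal complements identifies deformations of $I$ with deformations of this submodule.
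So the germ at $I$ maps to $\Def_{\overline N}=\Def_N$.
For any deformation $N_A$, the bound on the presentation and adjunction give
$$
\Hom(\overline N_A,\overline Q_A)_0=\Hom(N_A,Q_A)_0=\Hom_A((N_A)_D,A).
$$
As $(N_A)_D$ is free, these homomorphisms lift along surjections of Artinian rings.
A lift of our embedding is again injective with flat cokernel.
Hence the map to $\Def_N$ is formally smooth.
\end{proof}

For the rest of this section $S=\kk[x_1,\ldots,x_n]$ with $n\geq3$, and $\mm=(x_1,\ldots,x_n)$.

\begin{lemma}\label{LemmaModules}
The type of any $S$-module $M$ with $\dim M\le n-3$ occurs on a lexicographic chart of $S$.
\end{lemma}

\begin{proof}
Write $M=P/N$ with $P$ free, and shift so that $P$ lies in nonnegative degrees.
The germ of deformations of the submodule $N\subseteq P$ is formally smooth over $\Def_M$, because $P$ is free.
It is formally smooth over $\Def_N$, because $\Ext^1(N,P)=\Ext^2(M,P)=0$.
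So $M$ and $N$ have the same type.

Choose $s$ as in Proposition \ref{PropTransfer}, and $D$ so large that the spaces $T_j$ exist.
We use the standard dimension count for $1$-generic matrices \cite{Eisenbud}.
As $N$ is torsion-free, $\dim T_jv=\dim N_j$ for $0\ne v\in N_j$.
Hence the pairs $([v],f)\in\PP(N_j)\times N_D^*$ with $f(T_jv)=0$ form a set of dimension at most $\dim N_D-1$.
A general $f$ therefore makes all the pairings \eqref{EqPairing} perfect.
\end{proof}

\begin{prop}\label{PropModulesPolynomial}
If $n\ge4$, every singularity type defined over $\Z$ is the type of an $S$-module of dimension $1$.
\end{prop}

\begin{proof}
Place the configuration of Theorem \ref{TheoremMnev} in a plane of $\PP^{n-1}$.
Add $n-3$ points spanning a complementary subspace $O$, and replace each line by its join with $O$.
We obtain distinct points $p$ and distinct hyperplanes $V(h_1),\ldots,V(h_r)$.
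Projection from the moving subspace $O$ shows that their incidence germ $X$ is the product of the planar one and a smooth germ.
Normalize the coordinates of the points by a linear form vanishing at none of them. Put
$$
B_p=S/I(p),\qquad C_i=\big(S/((h_i)+\mm^{6i+1})\big)(3i).
$$
Thus $C_i$ lies in degrees $-3i,\ldots,3i$.
Deforming the defining ideals of these modules amounts to moving the points and the hyperplanes.

We check the vanishings in Lemma \ref{LemmaExtension}.
For $p\ne p'$, the Koszul complex shows that $\Ext^1(B_p,B_{p'})$ is concentrated in degree $-1$.
The group $\Ext^1(B_p,C_i)_0$ involves only the degrees $0,1,2$ of $C_i$, so we may replace $C_i$ by $(S/(h_i))(3i)$.
The group then vanishes, because $I(p)$ has grade at least $n-2\ge2$ on this module.
If $i<j$, the first three free modules in the minimal resolution of $C_i$ are generated in degrees between $-3i$ and $3i+2\le3j$.
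So in $\Ext^1(C_i,C_j)_0$ we may replace $C_j$ by $(S/(h_j))(3j)$.
This module has depth at least $2$ and $C_i$ has finite length, so the group vanishes.
If $i>j$, the group vanishes because the relations of $C_i$ have degrees $1-3i$ and $3i+1$, where $C_j$ is zero.

Now let the points and hyperplanes move over $A$.
An extension class of degree $0$ of $C_i$ by $B_p$ is a homomorphism of degree $0$ from $((h_i)+\mm^{6i+1})(3i)$ to $B_p$.
On $\mm^{6i+1}$ it has the form $g\mapsto c\,g(p)$ with $c\in A$, and it kills $h_i$ for degree reasons. Hence
$$
\Ext^1_{S_A}(C_i,B_p)_0=\{c\in A\,:\,c\,h_i(p)=0\}.
$$
Let $M$ be the extension of $\bigoplus C_i$ by $\bigoplus B_p$ over $\kk$ with $c=1$ for incident pairs and $c=0$ for the others.
For an incident pair, any lift of $c$ is a unit, so the equation is $h_i(p)=0$.
For any other pair $h_i(p)$ is a unit, so the equation is $c=0$.
Thus the functor of Lemma \ref{LemmaExtension} is the product of $X$ and a smooth germ, and $M$ has the type of $X$.
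\end{proof}

\begin{thm}\label{TheoremPolynomial}
Let $S=\kk[x_1,\ldots,x_n]$.
If $n\ge3$, every singularity type occurring on some $\HH^\h(S)$ occurs near the lexicographic point of some $\HH^{\h'}(S)$.
If $n\ge4$, the types occurring near lexicographic points are exactly those defined over $\Z$.
\end{thm}

\begin{proof}
For large $s$, the modules $S/I$ and $S/(I+\mm^{s+1})$ have the same type.
This is the truncation argument in the proof of Proposition \ref{PropTransfer}; compare \cite[Proposition 3.1]{Erman}.
So the first assertion follows from Lemma \ref{LemmaModules}.
The second follows from that lemma and Proposition \ref{PropModulesPolynomial}.
\end{proof}

\begin{cor}\label{CorollaryNonreduced}
For some $\h$, the lexicographic point of $\HH^\h(\mathbf C[x,y,z])$ lies on a generically non-reduced component.
\end{cor}

\begin{proof}
By \cite{GGGL}, some nested Hilbert scheme of points of $\PP^2_{\mathbf C}$, with lengths $m_1\geq\cdots\geq m_r$, has a generically non-reduced component.
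By Gotzmann's theorem it is a standard graded Hilbert scheme.
The Hilbert function agrees with that of $S$ in degrees below $m_1$, then takes each value $m_i$ twice, and then stays equal to $m_r$.
Lying on a generically non-reduced component depends only on the singularity type, so Theorem \ref{TheoremPolynomial} applies.
\end{proof}

\section{Singularities near lexicographic points of the exterior algebra}\label{SectionExterior}

Let $E=\W\kk^n$, with variables $e_1>\cdots>e_n$.
We again apply Proposition \ref{PropTransfer}.
The dimension count of Lemma \ref{LemmaModules} fails in the presence of zero divisors, and we compensate by adding variables.
So we first need modules whose type does not change when variables are added.

\begin{lemma}\label{LemmaExt}
Let $U,U'\subseteq E_1$ be subspaces, and put $c=\dim U/(U\cap U')$.
Then $\Ext^1_E(E/(U),E/(U'))$ vanishes in degrees less than $c-1$, and it vanishes altogether if $U\cap U'=0$.
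\end{lemma}

\begin{proof}
Since $E$ is free over $\W U$, the group equals $\Ext^1_{\W U}(\kk,E/(U'))$.
As a $\W U$-module, $E/(U')$ is a sum of copies of $\W(U/(U\cap U'))$ generated in nonnegative degrees.
By the K\"unneth formula and self-injectivity of exterior algebras, a copy generated in degree $0$ contributes $(U\cap U')^*\otimes\W^c(U/(U\cap U'))$.
This space has degree $c-1$.
\end{proof}

\begin{prop}\label{PropModulesExterior}
Given a singularity type defined over $\Z$, there are $w$ and a $\W\kk^w$-module $M$ in nonnegative degrees, with $M_0\ne0$, such that $N=E\otimes_{\W\kk^w}M$ has this type for all $n\ge w$.
\end{prop}

\begin{proof}
View the configuration of Theorem \ref{TheoremMnev} as a set of subspaces $p$ and $\ell$, of dimensions $1$ and $2$, in $\Pi=\kk^3$.
Let $Z$ run over $\Pi$ and all the $\ell$.
For each $Z$ take two new $2$-dimensional spaces $W_Z$ and $W'_Z$, and put $\kk^w=\Pi\oplus\bigoplus_Z(W_Z\oplus W'_Z)$.
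Let $U$ run over all the spaces $Z\oplus W_Z$ and $Z\oplus W'_Z$.
Let $X$ be the incidence germ of the subspaces $p$ and $U$ of $\kk^n$.

For each $Z$, choose points of the configuration forming a basis of $Z$.
In a deformation over $A$ they span a summand $Z_A$, contained in the deformations of both $Z\oplus W_Z$ and $Z\oplus W'_Z$.
Modulo $Z_A$ these two deformations are independent, because they are so over $\kk$.
Their intersection is therefore $Z_A$, which thus contains the deformation of every $p\subseteq Z$.
So a point of $X$ consists of a deformation of $\Pi$, a deformation of the planar configuration inside it, and arbitrary deformations of the spaces $U$ containing the respective $Z_A$.
Hence $X$ has the given type.

Put $B_U=(E/(U))(-1)$ and $C_p=E/(p)$.
Deforming their defining ideals amounts to moving the subspaces.
The vanishings in Lemma \ref{LemmaExtension} follow from Lemma \ref{LemmaExt}.
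Indeed, distinct points intersect in $0$, we have $\dim U/(U\cap U')\ge2$ for $U\ne U'$, and $\dim U/(U\cap p)\ge3$.
Over $A$, the module $C_p$ is resolved by repeated multiplication by a generator of $p$. This gives
$$
\Ext^1_{E_A}(C_p,B_U)_0=\{c\in A\,:\,c\,p\subseteq U\}.
$$
Let $N$ be the extension of $\bigoplus C_p$ by $\bigoplus B_U$ with $c=1$ if $p\subseteq U$ and $c=0$ otherwise.
As in Proposition \ref{PropModulesPolynomial}, it has the type of $X$.
It is extended from the module $M$ obtained for $n=w$.
\end{proof}

\begin{lemma}\label{LemmaPerfect}
Let $M$ and $N$ be as in Proposition \ref{PropModulesExterior}, fix $s$, and put $D=2s+1$.
For large $n$, a general $f\in N_D^*$ makes all the pairings \eqref{EqPairing} perfect.
\end{lemma}

\begin{proof}
It suffices to treat one $j\le s$. Put $\delta=D-j>j$.
As $n$ grows, $\dim N_j$ has order $n^j$.
Let $u$ be least with $\binom u\delta\ge\dim N_j$; then $u=o(n)$.
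The space $T_j$ involves only the last $u$ variables, and it contains all monomials of degree $\delta$ in the last $u-1$ variables.

For large $n$ we can write $N=\W\langle e_{n-u+1},\ldots,e_n\rangle\otimes N'$.
Then $N$ has a basis of elements $e_\sigma\otimes v$, where $\sigma$ is a subset of the last $u$ indices and $v$ runs over a homogeneous basis of $N'$.
Regard the values $f_{\sigma,v}=f(e_\sigma\otimes v)$ in degree $D$ as indeterminates.
The matrix of the pairing has a row $(\sigma,v)$ for each basis element of $N_j$, and a column $\gamma$ for each monomial $e_\gamma\in T_j$.
The entry is $\pm f_{\sigma\cup\gamma,v}$ if $\sigma\cap\gamma=\emptyset$, and $0$ otherwise.

The entries in the rows with $\sigma=\emptyset$ are distinct indeterminates that occur nowhere else.
So it suffices to prove that the other rows, say $(\sigma_1,v_1),\ldots,(\sigma_\rho,v_\rho)$, are independent.
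There are none if $j=0$, so let $j\ge1$.
Then $u\to\infty$ and $\rho=O(un^{j-1})=o(n^j)$.
Hence, for large $n$,
$$
\binom{u-1-j}{\delta}>\rho\binom D\delta .
$$
We can therefore choose columns $\gamma_1,\ldots,\gamma_\rho$ one at a time such that
$$
\gamma_k\cap\sigma_k=\emptyset,\qquad\gamma_k\not\subseteq\sigma_i\cup\gamma_i\quad\text{for all }i<k.
$$
The indeterminates $X_k=f_{\sigma_k\cup\gamma_k,v_k}$ are distinct.
In the resulting $\rho\times\rho$ submatrix, $X_k$ occurs only in the columns $1,\ldots,k$, and in column $k$ it occurs only in row $k$.
So $X_1\cdots X_\rho$ has coefficient $\pm1$ in the determinant.
\end{proof}

\begin{thm}\label{TheoremExterior}
Every singularity type defined over $\Z$ occurs near the lexicographic point of some $\HH^\h(\W\kk^n)$, for all sufficiently large $n$.
\end{thm}

\begin{proof}
Take $M$ and $N$ from Proposition \ref{PropModulesExterior}.
A free resolution of $M$ extends to one of $N$, so the integer $s$ of Proposition \ref{PropTransfer} can be chosen independently of $n$.
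By Lemma \ref{LemmaPerfect}, that proposition applies for all large $n$.
\end{proof}

\begin{remark}
Theorems \ref{TheoremPolynomial} and \ref{TheoremExterior} concern points in every neighborhood of $L$.
The local ring at $L$ itself is a localization of a positively graded algebra, and we do not determine which such rings occur.
We also do not obtain a numerical smoothness criterion for four or more variables or for the exterior algebra.
\end{remark}

\end{document}
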